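\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\newcommand{\ol}{\overline}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\SQ}{\mathsf{SQ}}
\newcommand{\Sn}{\mathsf{S}_n}
\newcommand{\IS}[1]{\mathit{I\Sigma}_{#1}}
\newcommand{\IP}[1]{\mathit{I\Pi}_{#1}}
\newcommand{\rn}[1]{(\mathsf{#1})}

\title{Cyclic Proofs in Models of Restricted Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A cyclic proof in arithmetic has no induction axioms. Instead it may contain cycles, subject to a condition which ensures that some number keeps decreasing along every infinite path. Soundness in the standard model is then almost immediate. It is harder to show that such proofs yield no more than ordinary induction does, because an infinite descending sequence is no contradiction in a nonstandard model.

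Beklemishev, Shamkanov and Smirnov \cite{BSS} introduced cyclic systems $\Sn$ in which the complexity of formulas is restricted only along the cycles. Their main result is that $\Sn$ proves exactly the theorems of $\IS{n+1}$. That $\Sn$ contains $\IS{n+1}$ is shown by a derivation with a single cycle. The purpose of this paper is to give a short proof of the opposite inclusion, Theorem~1 of \cite{BSS}.

\bigskip
Earlier reductions of cyclic proofs to induction are of three kinds.
\begin{enumerate}
\item One can formalize a soundness argument in arithmetic. Simpson \cite{Sim} and Das \cite{Das} do this with the help of automata on infinite words, and Berardi and Tatsuta \cite{BT} with Ramsey-style principles.
\item One can unfold the proof until induction hypotheses can be read off from it. This method is due to Sprenger and Dam \cite{SD}. It was adapted to arithmetic by Leigh and Wehr \cite{LW} and to abstract cyclic systems by Grotenhuis and Otten \cite{GO}.
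\item The closest work is \cite{BSS} itself, which contains the only earlier proof for $\Sn$ known to us. There a proof is first annotated by sets of variables and then folded into a finite tree with back-links. By induction on the size of this tree, the problem is reduced to the cycles through the root. An invariant formula is built for these cycles, is shown by induction on a rank to imply all their sequents, and is finally derived by induction on the sum of several variables. Shamkanov \cite{Sha} uses a similar scheme for primitive recursive arithmetic.
\end{enumerate}

We replace these constructions by one minimality argument. Suppose that the end-sequent fails in a model of $\IS{n+1}$. Then the counterexample can be moved along the finite graph of the proof forever. Take a minimal subgraph in which counterexamples can keep moving. It is strongly connected, so some variable decreases in it and never increases. Fix this one variable at its least possible value. The edges that decrease it can no longer be used, and deleting them gives a smaller subgraph of the same kind.

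No annotations, back-links, ranks, invariant formula or sum of variables are needed. The only results quoted are the completeness theorem and the equivalence of $\IS{n+1}$ with $\IP{n+1}$. The argument also works under a weaker condition on infinite branches (Remark~\ref{weaker}). Unlike the proof in \cite{BSS}, it does not exhibit the resulting derivation.

Two ingredients are borrowed. The observation that formulas of high complexity stay constant on a cycle comes from Lemmas~5.1 and~5.3 of \cite{BSS}; we reprove it as Lemma~\ref{side}. Decomposing a graph by deleting edges from strongly connected subgraphs is familiar from induction orders \cite{SD} and from the emptiness test for Streett automata \cite{EL}.

Section~\ref{prelim} fixes the theories and the sequent calculus. Section~\ref{graphs} recalls the systems $\Sn$ and describes the graph of a proof. The main theorem is proved in Section~\ref{axioms}. Section~\ref{rules}, on which that proof does not depend, treats the two companion theorems of \cite{BSS} about induction rules.

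\section{Preliminaries}\label{prelim}

The language of arithmetic consists of $0$, $s$, $+$, $\cdot$ and $=$. Formulas are built from the literals $t=u$ and $t\neq u$ by $\land$, $\lor$, $\forall$ and $\exists$. The negation $\ol\phi$ is the de Morgan dual of $\phi$. We write $t\leq u$ for $\exists z\,(z+t=u)$, and count this formula and its negation as bounded. The class of bounded formulas is $\Delta_0=\Sigma_0=\Pi_0$. The class $\Sigma_{n+1}$ is the closure of $\Pi_n$ under $\land,\lor,\exists$, and $\Pi_{n+1}$ is the closure of $\Sigma_n$ under $\land,\lor,\forall$. Each of these classes contains the literals and is closed under subformulas and under substitution of terms.

Robinson's arithmetic $\Q$ states that $s$ is injective, that its range consists of the non-zero elements, and that $+$ and $\cdot$ satisfy their recursion equations. Adding the induction axioms, with parameters, for $\Sigma_n$ or $\Pi_n$ formulas gives the theories $\IS n$ and $\IP n$. These two theories have the same theorems \cite[Chapter~I, \S2]{HP}. We use this fact in the following form, for a model $M$ of $\IS{n+1}$:
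\begin{itemize}
\item[(Min)] if $D\subseteq M$ is non-empty and $\Sigma_{n+1}$-definable with parameters, then some element of $D$ is not the successor of an element of $D$.
\end{itemize}
Indeed, otherwise $M\setminus D$ contains $0$ and is closed under $s$, so $D$ is empty by $\Pi_{n+1}$-induction.

\bigskip
A \emph{sequent} $\Gamma$ is a finite multiset of formulas, read as the disjunction $\bigvee\Gamma$; the empty disjunction is $0\neq0$. The calculus $\SQ$ of \cite{BSS} has the initial sequents $\Gamma,t=u,t\neq u$ and $\Gamma,s(t)\neq 0$, and the rules
\begin{gather*}
(\land)\ \frac{\Gamma,\phi\qquad\Gamma,\psi}{\Gamma,\phi\land\psi}\qquad
(\lor)\ \frac{\Gamma,\phi,\psi}{\Gamma,\phi\lor\psi}\qquad
\rn{cut}\ \frac{\Gamma,\phi\qquad\Gamma,\ol\phi}{\Gamma}\\[1ex]
(\forall)\ \frac{\Gamma,\phi[y\mapsto z]}{\Gamma,\forall y\,\phi}\qquad
(\exists)\ \frac{\Gamma,\phi[y\mapsto t],\exists y\,\phi}{\Gamma,\exists y\,\phi}\qquad
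\rn{weak}\ \frac{\Gamma}{\Gamma,\Delta}\\[1ex]
\rn{case}\ \frac{\Gamma[y\mapsto 0]\qquad\Gamma[y\mapsto s(y)]}{\Gamma}\qquad
\rn{eq}\ \frac{\Gamma,t\neq u}{\Gamma}\ .
\end{gather*}
Substitutions must not capture variables. In $(\forall)$, the \emph{active variable} $z$ is not free in the conclusion. In $\rn{case}$, the \emph{active variable} $y$ is free in $\Gamma$.

The schema $\rn{eq}$ collects the seven equational rules of \cite{BSS}. It applies in the following situations:
\begin{itemize}
\item $t=u$ is an instance of $x=x$ or of one of the four recursion equations;
\item $\Gamma$ contains $s(t)\neq s(u)$;
\item $t\neq u$ is $\lambda[y\mapsto t_1]$, where $\lambda$ is an inequation and $\Gamma$ contains $t_0\neq t_1$ and $\lambda[y\mapsto t_0]$.
\end{itemize}
In each of them $\Q$ proves that the premiss implies the conclusion.

\section{Regular proofs and their graphs}\label{graphs}

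Consider a possibly infinite tree built by the rules of $\SQ$, with initial sequents at its leaves. Its edges are directed from conclusions to premisses. A \emph{case-edge} is an edge to the right premiss of $\rn{case}$, and a \emph{$\forall$-edge} is an edge to the premiss of $(\forall)$. On an edge of either kind, the active variable of the inference is said to be \emph{active}. No variable is active on the other edges.

\begin{definition}[\cite{BSS}]\label{proofdef}
Such a tree is an \emph{$\infty$-proof of $\Sn$} if each of its infinite branches has a tail on which the following hold:
\begin{itemize}
\item[(a)] no edge leads to the left premiss of $\rn{case}$;
\item[(b)] a variable active on a case-edge is not active on any later $\forall$-edge;
\item[(c)] some variable is active on infinitely many case-edges;
\item[(d)] if an edge leads to a premiss of $(\land)$, $(\forall)$ or $\rn{cut}$, then the formula displayed beside $\Gamma$ in that premiss is $\Pi_{n+1}$;
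\item[(e)] the variable active on a case-edge is free only in $\Pi_{n+1}$ formulas of the conclusion.
\end{itemize}
The tree is \emph{regular} if it has finitely many subtrees up to isomorphism.\footnote{We let isomorphisms preserve inferences as well as sequents. Nothing is lost by this. The sequents of an inference determine all the data mentioned in (a)--(e), except the active variable of $(\forall)$ when the quantifier is vacuous. For that variable one can always take a fixed variable that occurs nowhere in the sequents of the proof.} We write $\Sn\vdash\Gamma$ if $\Gamma$ is the end-sequent of a regular $\infty$-proof of $\Sn$.
\end{definition}

Our condition (d) combines conditions (d)--(f) of \cite{BSS}, and our (e) is their (g).

Identifying isomorphic subtrees turns a regular proof into a finite directed graph $G$. Each vertex $a$ carries a sequent $\Gamma_a$ and has one outgoing edge for each premiss of its inference. Every infinite path in $G$ is a tail of a branch of the proof. A \emph{subgraph} consists of some vertices of $G$ and some of the edges between them.

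\begin{example}[\cite{BSS}]
Let $\phi(x)\in\Pi_{n+1}$ have $x$ free, and let $\Delta$ consist of $\ol{\phi(0)}$ and $\exists x\,(\phi(x)\land\ol{\phi(s(x))})$. Working upwards from $\Delta,\phi(x)$, apply $\rn{case}$, $(\exists)$, $(\land)$ and $\rn{weak}$ to return to $\Delta,\phi(x)$. The two premisses off this cycle contain a formula together with its negation, so they have finite proofs. Thus $\Sn$ proves $\Pi_{n+1}$-induction, which is why it contains $\IS{n+1}$.
\end{example}

The conditions on branches will be used through the next lemma.

\begin{lemma}\label{cycle}
Let $H$ be a strongly connected subgraph of $G$ with at least one edge. Then all edges of $H$ satisfy \textup{(a), (d)} and \textup{(e)}. Moreover, $H$ contains a case-edge, and no variable is active both on a case-edge and on a $\forall$-edge of $H$.
\end{lemma}

\begin{proof}
Take a closed path in $H$ through all its edges and repeat it forever. Every tail of the resulting path runs through every edge of $H$ infinitely often, and one of these tails satisfies (a)--(e).
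\end{proof}

Now let $M$ be a model of $\Q$. An assignment of elements of $M$ to the variables \emph{refutes} a sequent if it makes all its formulas false. A \emph{state} is a pair $(a,v)$ such that $v$ refutes $\Gamma_a$. A \emph{step} along an edge from $a$ to $b$ leads from a state $(a,v)$ to a state $(b,w)$, subject to two requirements:
\begin{itemize}
\item $w$ differs from $v$ at most on the variable active on the edge;
\item if it is a case-edge with active variable $y$, then $v(y)=s(w(y))$.
\end{itemize}
The usual local soundness of the rules reads as follows.

\begin{lemma}\label{step}
Every state has a step.
\end{lemma}

\begin{proof}
Let $(a,v)$ be a state. Initial sequents are true in $M$, so $\Gamma_a$ is the conclusion of a rule. For $(\forall)$, give the active variable a value at which the quantified formula fails. For $\rn{case}$ with $v(y)=s(d)$, give $y$ the value $d$ and pass to the right premiss. For $\rn{case}$ with $v(y)=0$, and for every other rule, $v$ itself refutes a premiss.
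\end{proof}

\section{From regular proofs to induction axioms}\label{axioms}

\begin{theorem}[{\cite[Theorem 1]{BSS}}]\label{main}
For every $n\geqslant 0$, if $\Sn\vdash\Gamma$, then $\IS{n+1}\vdash\bigvee\Gamma$.
\end{theorem}

\begin{proof}
Let $G$ be the graph of a regular $\infty$-proof of $\Gamma$ in $\Sn$, and let $M$ be a model of $\IS{n+1}$. By the completeness theorem, it suffices to show that there are no states.

For a subgraph $H$, write $w\sim_H v$ if the assignments $w$ and $v$ differ only on variables active on edges of $H$. Put
\[
X(H,v):=\{(a,w) : (a,w)\text{ is a state, $a$ is a vertex of $H$, and }w\sim_H v\}.
\]
This set is closed under steps along edges of $H$. Also, if $H'\subseteq H$ and $w\sim_H v$, then $X(H',w)\subseteq X(H,v)$.

Write $\Gamma_a=\Phi_a,\Psi_a$, where $\Psi_a$ consists of all the $\Pi_{n+1}$ formulas of $\Gamma_a$.

\begin{lemma}\label{side}
Let $H$ be strongly connected with at least one edge, and let $X(H,v)$ be non-empty. Then every $w\sim_H v$ refutes $\Phi_a$ for every vertex $a$ of $H$.
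\end{lemma}

\begin{proof}[Proof of Lemma]
The edges of $H$ satisfy (a), (d) and (e) by Lemma~\ref{cycle}. Take such an edge, from $a$ to $b$, and a formula of $\Gamma_b$ that is not in $\Gamma_a$. If the rule is $\rn{eq}$, $(\land)$, $(\forall)$, $\rn{cut}$ or $\rn{case}$, this formula is $\Pi_{n+1}$. If the rule is $(\lor)$ or $(\exists)$, it logically implies the formula introduced by the rule, and it is $\Pi_{n+1}$ whenever that formula is. So each member of $\Phi_b$ implies a member of $\Phi_a$, and an assignment that refutes $\Phi_a$ refutes $\Phi_b$. Since $H$ is strongly connected, all its sequents $\Phi_a$ are refuted by the same set $R$ of assignments.

A variable active on an edge of $H$ leaving $a$ is not free in $\Phi_a$, by (e) or by the proviso of $(\forall)$. Hence membership in $R$ does not depend on the values of the variables active in $H$. As $X(H,v)$ is non-empty, $R$ contains some $w\sim_H v$, and therefore all of them.
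\end{proof}

Call $(H,v)$ a \emph{trap} if $X(H,v)$ is non-empty and each of its states has a step along an edge of $H$. Suppose that a state exists. By Lemma~\ref{step}, its assignment forms a trap with $G$. Choose a trap $(H,v)$ with $H$ minimal under inclusion, and put $X:=X(H,v)$. Note that $H$ has an edge.

We claim that $H$ is strongly connected. Let $(a,w)\in X$, and let $H'$ be the union of all paths in $H$ that start at $a$ and visit only vertices carrying states from $X$. A state in $X(H',w)$ belongs to $X$, so it has a step along an edge of $H$ to a state in $X$. That edge prolongs one of these paths, so it lies in $H'$. Thus $(H',w)$ is a trap, and $H'=H$ by minimality. It follows that every vertex of $H$ carries a state from $X$. Since $(a,w)\in X$ was arbitrary, every vertex of $H$ is reachable in $H$ from every other.

By Lemma~\ref{cycle}, some variable $y$ is active on a case-edge of $H$ and on no $\forall$-edge of $H$. Let $\vec z$ list the other variables active in $H$. By Lemma~\ref{side}, the non-empty set $D:=\{w(y):(a,w)\in X\}$ is defined by the $\Sigma_{n+1}$ formula
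\[
\exists\vec z\ \bigvee_{a\in H}\ \ol{\textstyle\bigvee\Psi_a}
\]
in the variable $y$, with the remaining free variables evaluated by $v$. By (Min), there is $(a,w)\in X$ such that $w(y)$ is not the successor of an element of $D$.

Delete from $H$ the edges on which $y$ is active, keeping all vertices. This gives a proper subgraph $H''$, and $X(H'',w)$ contains $(a,w)$. Each state in $X(H'',w)$ gives $y$ the value $w(y)$. It also belongs to $X$, so it has a step along an edge of $H$ to a state in $X$. This edge was not deleted, for the deleted edges are case-edges, and a step along one of them would make $w(y)$ the successor of an element of $D$. Hence $(H'',w)$ is a trap, contrary to the minimality of $H$.
\end{proof}

\begin{remark}\label{weaker}
Conditions (b) and (c) served only to provide the variable $y$. So Theorem~\ref{main} remains true, with the same proof, if they are replaced by the weaker condition that \emph{some} variable is active on infinitely many case-edges of the tail and on none of its $\forall$-edges. The other variables may then be decreased and reset infinitely often, as in a lexicographic induction.
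\end{remark}

\section{Systems for induction rules}\label{rules}

The \emph{induction rule} infers $\forall x\,\phi(x)$ from $\phi(0)$ and $\forall x\,(\phi(x)\to\phi(s(x)))$, where $\phi$ may have parameters. For a set $T$ of sentences and a class $K$ of formulas, $\Q+T+K\text{-}\mathsf{IR}$ is the closure of $\Q+T$ under logic and this rule for $\phi\in K$.

We use the following standard facts; see \cite{Bek} and \cite[Chapter~I, \S2]{HP}. Over $\Q$, the rule for $\Delta_0$ yields $\mathit{I\Delta}_0$, and the rule for $\Sigma_{k+1}$ yields $\IS k$. In $\IS k$, the class $\Pi_k$ is closed under bounded quantifiers up to provable equivalence.

A proof \emph{from assumptions $T$} may use the sentences of $T$ as further initial sequents. Two variants of $\Sn$ are defined in \cite{BSS}, again by means of regular proofs.
\begin{itemize}
\item In $\mathsf S^\Pi_n$, condition (e) is strengthened: on the tail, the conclusion of every case-edge must consist of $\Pi_{n+1}$ formulas.
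\item In $\mathsf S^\Sigma_n$, the class $\Sigma_n$ replaces $\Pi_{n+1}$ in (d) and in this strengthened condition, and the tail must have no $\forall$-edges.
\end{itemize}
The principle (Min) is not available in models of the corresponding theories. We therefore follow \cite{BSS} in producing the premisses of the rule, but obtain them directly from Lemmas~\ref{cycle} and~\ref{step}.

\begin{theorem}[{\cite[Theorems 2 and 3]{BSS}}]\label{mainrules}
If $\Gamma$ is provable from assumptions $T$ in $\mathsf S^\Pi_n$, then $\Q+T+\Pi_{n+1}\text{-}\mathsf{IR}\vdash\bigvee\Gamma$. If it is provable from $T$ in $\mathsf S^\Sigma_n$, then $\Q+T+\Sigma_n\text{-}\mathsf{IR}\vdash\bigvee\Gamma$.
\end{theorem}

\begin{proof}
Let $K$ be $\Pi_{n+1}$ or $\Sigma_n$, respectively, and put $U:=\Q+T+K\text{-}\mathsf{IR}$. Lemma~\ref{cycle} holds for the modified conditions, and Lemma~\ref{step} holds in models of $U$, by the same proofs.

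Suppose that $U$ does not prove $\bigvee\Gamma$. Among the vertices with sequents unprovable in $U$, choose $r$ from which the fewest vertices are reachable. Let $H$ be the strongly connected component of $r$. Edges leaving $H$ lead to provable sequents, so in a model of $U$ every step from a state in $H$ stays in $H$. Some model of $U$ has a state at $r$. Hence $H$ has an edge, and Lemma~\ref{cycle} applies.

Let $\vec y$ and $\vec z$ be the disjoint lists of variables active on the case-edges and on the $\forall$-edges of $H$. If $K=\Sigma_n$, then $\vec z$ is empty. The conclusion of a case-edge of $H$ consists of formulas from $K$, and this property is preserved along every edge of $H$. Therefore
\[
\theta(\vec y\,):=\forall\vec z\ \bigwedge_{a\in H}\bigvee\Gamma_a
\]
belongs to $K$. To reach a contradiction, it is enough to prove $\theta$ in $U$.

Suppose that $\theta(\vec y\,)$ fails in a model of $U$. This gives a state in $H$. Make steps from it until the first case-edge has been passed, which happens by (c). The steps change only $\vec z$ and one entry of $\vec y$, and that entry goes down by one. So $\theta$ fails at the lowered tuple, with the same parameters.

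By iterating $(x_1+x_2)^2+x_1$ we get a term $p(\vec y\,)$ which, provably in $\mathit{I\Delta}_0$, is injective, strictly increasing in each argument, and at least as large as each argument. Put
\[
\zeta(u):=\forall\vec y\leq u\ \bigl(p(\vec y\,)<u\to\theta(\vec y\,)\bigr).
\]
Then $\zeta(0)$ is trivial, and $\zeta(u)\to\zeta(s(u))$ holds in all models of $U$ by the previous paragraph. So both are provable in $U$. If $K$ is $\Pi_{n+1}$ or $\Sigma_0$, then $\zeta\in K$, and the induction rule gives $\forall u\,\zeta(u)$ and hence $\theta$.

If $K=\Sigma_n$ with $n>0$, write $\theta$ as $\exists\vec x\,\delta$ with $\delta\in\Pi_{n-1}$, and put
\[
\chi(u):=\exists b\ \forall\vec y\leq u\ \bigl(p(\vec y\,)<u\to\exists\vec x\leq b\ \delta\bigr).
\]
Since $U$ contains $\IS{n-1}$, this formula is equivalent in $U$ to a $\Sigma_n$ formula. We argue in $U$. Clearly $\chi(0)$ holds. From $\chi(u)$ we get $\zeta(u)$ and so $\zeta(s(u))$. At most one tuple has $p(\vec y\,)=u$, and enlarging $b$ to cover its witnesses gives $\chi(s(u))$. The induction rule now yields $\forall u\,\chi(u)$ and hence $\theta$.
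\end{proof}

\section{Conclusion}

The inclusion of $\Sn$ in $\IS{n+1}$ follows from three facts: the rules are locally sound, the counterexamples in a strongly connected subgraph form a $\Sigma_{n+1}$-definable set, and fixing one variable at its least value makes the subgraph smaller. A common measure on all the decreasing variables was needed only for the induction rules.

Our proof gives no bound on the length of derivations. It would be interesting to know how short the translation into $\IS{n+1}$ can be made, in particular for the wider class of proofs described in Remark~\ref{weaker}.

\end{document}
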